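\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sym}{{\mathcal S}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Aff}{{\mathbb A}}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title[Rigidity and prime factorization]{Rigidity and prime factorization\\ of skew Schubert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Sottile proved that the Pieri formula for flag manifolds is equivalent to a pair of identities for skew Schubert functions. We show that a weak form of the first identity suffices. This comes from a rigidity theorem: every linear relation among skew Schubert functions follows from commutation with Monk's operator. We then show that the second identity is the prime factorization of a skew Schubert function. The factors remain irreducible in a number of variables depending only on the number of excedances. Lastly, we extend the multiplicity-freeness of the Pieri formula to a sharp bound for all structure constants: $c^w_{u\,v}$ is at most the number of reduced decompositions of $v$.
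\end{abstract}

\maketitle

\section*{Introduction}

The structure constants $c^w_{u\,v}$ for Schubert polynomials are intersection numbers on a flag manifold. The first to be understood were those in Monk's formula~\cite{Monk} and in the Pieri formula~\cite{LS,Sottile}. Yu~\cite{Yu} has treated multiplication by a Schur polynomial with two rows, and Lam~\cite{Lam} and Hodges and Yin~\cite{HY} have recently given counting rules for all of these constants. Our subject is the relations and inequalities that the constants satisfy.

Bergeron and Sottile~\cite{BS} collected the constants for multiplication by Schur polynomials into symmetric functions $S_\zeta$ indexed by permutations, the {\em skew Schubert functions}. These satisfy two identities~\cite{BS98}. The first says that $S_\zeta$ is well defined and unchanged when fixed points are inserted into $\zeta$. The second writes $S_\zeta$ as a product over the irreducible factors of $\zeta$. The main theorem of~\cite{BS} is that the two identities together are equivalent to the Pieri formula.

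We first show that the Pieri formula is equivalent to the bare statement that $S_\zeta$ is well defined. The reason is that there is one evident linear relation among skew Schubert functions for each permutation, because multiplication by a Schur polynomial commutes with multiplication by $x_1+\cdots+x_k$. We prove that these relations span {\em all} linear relations over $\ZZ$. The closest earlier results concern the classes of positroid varieties, which carry the same information as the $S_\zeta$. Knutson, Lam, and Speyer~\cite[\S7]{KLS} characterize the equivariant classes using the equivariant Monk formula, and Pawlowski~\cite{Paw} computes the ordinary classes from a larger family of transition relations.

Next we show that the second identity cannot be refined: if $\zeta$ is irreducible, then so is $S_\zeta$. For skew Schur functions this is in work of Reiner, Shaw, and van Willigenburg~\cite{RSW,BRW}. Irreducibility in finitely many variables is more delicate. For Schur polynomials it was settled by Dvornicich and Zannier~\cite{DZ} and Rajan~\cite{Rajan}. We prove it for $S_\zeta$ in an optimal range in terms of the support of $\zeta$, and also in a range depending only on the number of excedances of $\zeta$. We do not obtain the optimal range of the second kind.

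The coefficients in the Pieri formula are $0$ or $1$, and the permutations $v$ to which it applies are those with a single reduced decomposition. Our last result shows that this is a case of a sharp inequality for arbitrary $u,v,w$. Its proof starts from the Marsh--Rietsch parametrization~\cite{MR}, as does the rule of~\cite{HY}.

Section 1 recalls the results of~\cite{BS98,BS} that we need and states our theorems. Section 2 determines the linear relations and derives the two identities. We prove irreducibility in the ring of symmetric functions in Section 3, and in polynomial rings in Section 4. Section 5 establishes the bound.

\section{Preliminaries}

Let $\Sym_\infty=\bigcup_n\Sym_n$ be the infinite symmetric group, acting on $\NN=\{1,2,\ldots\}$, and let $\ell$ be its length function. The {\em support} of a permutation is the set of points it moves. The constants $c^w_{u\,v}$ are defined by $\Sch_u\Sch_v=\sum_w c^w_{u\,v}\Sch_w$, where $\Sch_w$ is the Schubert polynomial. Let $\Lambda$ be the ring of symmetric functions, with Schur functions $S_\lambda$ and the usual elements $h_i,e_i,p_i$~\cite{Mac}. If $\lambda$ has at most $k$ parts, then $S_\lambda(x_1,\ldots,x_k)=\Sch_{v(\lambda,k)}$ for a Grassmannian permutation $v(\lambda,k)$.

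Write $u\lessdot_k w$ if $w=u\,(a,b)$ with $a\le k<b$ and $\ell(w)=\ell(u)+1$. Monk's formula is
$$
\Sch_u\cdot(x_1+\cdots+x_k)\ =\ \sum_{u\lessdot_k w}\Sch_w .
$$
These covers generate the $k$-Bruhat order $\le_k$, whose intervals we write as $[u,w]_k$.

\begin{prop}[Theorem A of~\cite{BS98}]\label{prop:order}
We have $u\le_k w$ exactly when
\begin{enumerate}
\item $u(a)\le w(a)$ for $a\le k$ and $u(b)\ge w(b)$ for $b>k$, and
\item if $a<b$, $u(a)<u(b)$, and $w(a)>w(b)$, then $a\le k<b$.
\end{enumerate}
\end{prop}

Every $\zeta\in\Sym_n$ equals $wu^{-1}$ for some $u\le_k w$ in $\Sym_n$~\cite[\S2]{BS}. For an infinite set $P\subset\NN$, let $\varepsilon_P(\zeta)$ be $\zeta$ transported to $P$ by the increasing bijection $\NN\to P$, and extended by the identity. Two permutations are {\em shape-equivalent} if they are related by such maps, that is, if they agree once fixed points are deleted.
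\medskip

\noindent{\bf Order 1} (Theorem E({\em i}) of~\cite{BS98}){\bf .}
{\em If $u\le_k w$, $y\le_l z$, and $zy^{-1}=\varepsilon_P(wu^{-1})$, then $v\mapsto\varepsilon_P(vu^{-1})y$ is an isomorphism $[u,w]_k\to[y,z]_l$.}
\medskip

Hence the poset $[1,\zeta]_\preceq:=\{vu^{-1}\mid v\in[u,w]_k\}$ and its rank $|\zeta|:=\ell(w)-\ell(u)$ depend only on $\zeta=wu^{-1}$. By Proposition~\ref{prop:order}(1), the support of each element of this poset lies in that of $\zeta$.

Take the finest non-crossing partition of the support of $\zeta$ whose blocks are unions of cycles. The restrictions of $\zeta$ to the blocks are its {\em irreducible factors}, and $\zeta$ is {\em irreducible} if there is exactly one block. An irreducible $\zeta$ cannot be written as $\xi\eta$, where $\xi,\eta\neq1$ have disjoint supports and $|\zeta|=|\xi|+|\eta|$. See~\cite[\S3]{BS98} and~\cite[\S1]{BS}.
\medskip

\noindent{\bf Order 2} (Theorem G({\em i}) of~\cite{BS98}){\bf .}
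{\em If $\zeta_1,\ldots,\zeta_t$ are the irreducible factors of $\zeta$, then multiplication is an isomorphism $\prod_i[1,\zeta_i]_\preceq\to[1,\zeta]_\preceq$.}
\medskip

We separate the first identity of~\cite{BS} into two statements.
\medskip

\noindent{\bf Identity 0.}
{\em For $u\le_k w$, the symmetric function $\sum_\lambda c^w_{u\,v(\lambda,k)}S_\lambda$ depends only on $\zeta=wu^{-1}$.}
\medskip

This function is the {\em skew Schubert function} $S_\zeta$. When $u=v(\mu,k)$ and $w=v(\nu,k)$, it is the skew Schur function $S_{\nu/\mu}$.
\medskip

\noindent{\bf Identity 1} (Theorem E({\em ii}) of~\cite{BS98}){\bf .}
{\em Identity 0 holds, and $S_\zeta=S_\eta$ whenever $\zeta$ and $\eta$ are shape-equivalent.}
\medskip

\noindent{\bf Identity 2} (Theorem G({\em ii}) of~\cite{BS98}){\bf .}
{\em If $\zeta_1,\ldots,\zeta_t$ are the irreducible factors of $\zeta$, then $S_\zeta=S_{\zeta_1}\cdots S_{\zeta_t}$.}
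\medskip

For $B=\{b_0<\cdots<b_j\}$, the {\em increasing cycle} $\tau_B$ sends $b_0$ to $b_j$ and $b_i$ to $b_{i-1}$ for $i>0$. It is the identity if $j=0$. The Pieri formula says that the coefficient of $\Sch_w$ in $\Sch_u\cdot h_m(x_1,\ldots,x_k)$ is $1$ if $u\le_k w$, $\ell(w)-\ell(u)=m$, and all irreducible factors of $wu^{-1}$ are increasing cycles. Otherwise the coefficient is $0$. Theorem 1.6 of~\cite{BS} states that, given Orders 1 and 2, this formula is equivalent to the conjunction of Identities 1 and 2.

\begin{defn}
Define an additive endomorphism $\delta$ of the group ring $\ZZ\Sym_\infty$ as follows. If $\zeta=wu^{-1}$ with $u\le_k w$, then
$$
\delta\zeta\ :=\ \sum_{u\le_k v\lessdot_k w}vu^{-1}\ -\ \sum_{u\lessdot_k v\le_k w}wv^{-1}.
$$
\end{defn}

By Order 1, $\delta$ is well defined and commutes with each $\varepsilon_P$. Every term of $\delta\zeta$ has rank $|\zeta|-1$ and support within that of $\zeta$. For example, $\delta(3412)=2413-3142$ in one-line notation, which reflects the equality $S_{(2,1)}=S_{(2,2)/(1)}$.

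Here are our results.

\begin{thm}\label{thm:equiv}
Given Monk's formula and Orders 1 and 2, Identity 0 implies Identities 1 and 2. Hence the Pieri formula is equivalent to Identity 0 alone.
\end{thm}

\begin{thm}\label{thm:rigid}
The map $\zeta\mapsto S_\zeta$ induces an isomorphism of abelian groups
$$
\ZZ\Sym_\infty/\delta(\ZZ\Sym_\infty)\ \stackrel{\sim}{\longrightarrow}\ \Lambda .
$$
Thus any additive map $f$ from $\ZZ\Sym_\infty$ to an abelian group with $f\circ\delta=0$ has the form $f(\zeta)=\phi(S_\zeta)$ for a unique additive map $\phi$ on $\Lambda$.
\end{thm}

No invariance under shape-equivalence is assumed of $f$. Both theorems are proven in \S2. An {\em excedance} of $\zeta$ is a number $a$ with $a<\zeta(a)$.

\begin{thm}\label{thm:prime}
There is a function $N(k)$ such that the following hold for every irreducible permutation $\zeta$ which moves $n$ points and has $k$ excedances.
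\begin{enumerate}
\item $S_\zeta$ is irreducible in $\Lambda\otimes\CC$.
\item $S_\zeta(x_1,\ldots,x_N)$ is irreducible in $\CC[x_1,\ldots,x_N]$ if $N\ge n$.
\item $S_\zeta(x_1,\ldots,x_N)$ is irreducible in $\CC[x_1,\ldots,x_N]$ if $N\ge N(k)$.
\end{enumerate}
In particular, Identity 2 is the prime factorization of any skew Schubert function in $\Lambda\otimes\CC$.
\end{thm}

The bound in (2) is sharp for each $n\ge3$, since the $n$-cycle $v(1^{n-1},n{-}1)$ has skew Schubert function $e_{n-1}$. We prove (1) in \S3, and (2) and (3) in \S4.

Let $R(v)$ be the set of reduced decompositions of $v$.

\begin{thm}\label{thm:bound}
For all $u,v,w\in\Sym_\infty$,
$$
c^w_{u\,v}\ \le\ \#R(v).
$$
If $v(1)<v(2)<\cdots<v(\ell(v))$, then equality holds for some $u$ and $w$.
\end{thm}

Any $v$ meets the last condition after it is shifted far enough to the right, and shifting does not change $\#R(v)$. This theorem is proven in \S5.

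\section{Proof of the identities from Monk's formula}

In this section, the only facts about structure constants that we use are Monk's formula, Identity 0, and the classical theory of Schur functions. Set $Q:=\ZZ\Sym_\infty/\delta(\ZZ\Sym_\infty)$, and write $[\zeta]$ for the class of $\zeta$ in $Q$. We will straighten every class into a combination of products of increasing cycles.

Suppose that the support of $\eta$ lies in an interval of integers which misses the support of $\xi$. Then the irreducible factors of $\xi\eta$ are those of $\xi$ together with those of $\eta$, so Order 2 gives
\begin{equation}\label{eq:leibniz}
\delta(\xi\eta)\ =\ (\delta\xi)\,\eta+\xi\,(\delta\eta).
\end{equation}
For a finite set $C$ with at least two elements, let $C^-$ be $C$ without its largest element, and let $C^+$ be $C$ without its smallest. The interval $[1,v((j),1)]_1$ is a chain, and from it we read off
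\begin{equation}\label{eq:cycle}
\delta\tau_C\ =\ \tau_{C^-}-\tau_{C^+}.
\end{equation}

\begin{lem}\label{lem:tail}
Let $\zeta\in\Sym_n$ with $\zeta(n)\ne n$, and let $C$ be a finite set with $\min C=n$ and $\#C\ge2$. Then $\delta(\tau_C\zeta)-\tau_{C^-}\zeta$ is an integer combination of permutations $\tau_C\eta$ with $\eta\in\Sym_n$ and $|\eta|=|\zeta|-1$.
\end{lem}

\begin{proof}
As $\delta$ commutes with the maps $\varepsilon_P$, we may assume $C=\{n,n{+}1,\ldots,n{+}j\}$. Put $\tau=\tau_C$. Choose $u\le_k w$ in $\Sym_n$ with $wu^{-1}=\zeta$, and let $p=w^{-1}(n)$. Then $u(p)<n$, so $p\le k<n$ by Proposition~\ref{prop:order}(1).

Suppose $y\in\Sym_n$ has $y(p)=n$. Then $\tau y$ has the value $n+j$ in position $p$, agrees with $y$ in the other positions up to $n$, and has the value $b-1$ in each position $n<b\le n+j$. So $\ell(\tau y)=\ell(y)+j$, and Proposition~\ref{prop:order} shows that
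\begin{equation}\label{eq:lift}
x\le_k\tau y\quad\Longleftrightarrow\quad x\le_k y\qquad\mbox{for }x\in\Sym_n.
\end{equation}
In particular, we may compute $\delta(\tau\zeta)$ from $[u,\tau w]_k$.

Let $v=u\,(a,b)$ be an atom of this interval, with $a\le k<b$. If $b>n$, then $b=v(a)\le\tau w(a)$ forces $a=p$. But then $v(b)=u(p)<n\le\tau w(b)$, which is impossible. So $v\in\Sym_n$, and $v\le_k w$ by~\eqref{eq:lift}. The resulting term $\tau\,(wv^{-1})$ has the stated form.

Let $v=\tau w\,(a,b)$ be a coatom, so that $a\le k<b$ and $\tau w(a)>\tau w(b)$. If $a=p$, then $n+j=v(b)\le u(b)$ and $\tau w(b)<n+j$, which force $b=n+j$. This gives $v=\tau_{C^-}w$, which is indeed a coatom and contributes $\tau_{C^-}\zeta$. If $a\ne p$, then $\tau w(b)<n$, so $b\le n$. Thus $v=\tau y$ with $y\in\Sym_n$ and $y(p)=n$. By~\eqref{eq:lift}, $u\le_k y\lessdot_k w$, and the term $\tau\,(yu^{-1})$ has the stated form.
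\end{proof}

Write $\eta<B$ if every element of $B$ exceeds every point in the support of $\eta$. Define $B<B'$ similarly for two sets.

\begin{lem}\label{lem:slide}
If $\eta<B$, then $[\tau_B\eta]$ depends only on $\eta$ and $\#B$, and $[\tau_B\,\delta\eta]=0$.
\end{lem}

\begin{proof}
We use induction on $|\eta|$. Fix $j\ge1$. By the inductive hypothesis, the class $c=[\tau_C\,\delta\eta]$ is the same for all sets $C$ with $\eta<C$ and $\#C=j+1$. (It is zero if $\eta=1$.) By~\eqref{eq:leibniz} and~\eqref{eq:cycle},
$$
[\tau_{C^+}\eta]-[\tau_{C^-}\eta]\ =\ c .
$$
Let $\eta<B<\{b\}<B'$ with $\#B=\#B'=j$. Slide a window of $j$ consecutive elements from $B$ to $B'$. Within $B\cup B'$ this takes $j$ steps, and within $B\cup\{b\}\cup B'$ it takes $j+1$ steps. Therefore
$$
jc\ =\ [\tau_{B'}\eta]-[\tau_B\eta]\ =\ (j+1)c .
$$
So $c=0$ and $[\tau_B\eta]=[\tau_{B'}\eta]$. Any two choices of $B$ can be compared with a common $B'$. The remaining assertion, $[\delta\eta]=0$, holds by the definition of $Q$.
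\end{proof}

Consequently, for $j\ge0$ there is an endomorphism $T_j$ of $Q$ with $T_j[\eta]=[\tau_B\eta]$ whenever $\eta<B$ and $\#B=j+1$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_r)$ with non-negative parts, a {\em strip of type $\alpha$} is a product $\tau_{B_1}\cdots\tau_{B_r}$ with $B_1<\cdots<B_r$ and $\#B_i=\alpha_i+1$. All strips of type $\alpha$ have the same class
$$
\rho_\alpha\ :=\ T_{\alpha_r}\cdots T_{\alpha_1}[1].
$$

\begin{lem}\label{lem:span}
The classes $\rho_\alpha$ span $Q$. Shape-equivalent permutations have the same class in $Q$.
\end{lem}

\begin{proof}
We claim that if $\zeta\in\Sym_n$ and $\min B=n$, then $[\tau_B\zeta]$ is a combination of classes $T_j[\eta]$ with $\eta\in\Sym_{n-1}$. This is clear if $\zeta(n)=n$. Otherwise choose $C$ with $C^-=B$, and use Lemma~\ref{lem:tail} and induction on $|\zeta|$. The first statement follows from the case $B=\{n\}$ by induction on $n$.

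Each $\varepsilon_P$ acts on $Q$ and takes a strip to a strip of the same type. So it acts as the identity.
\end{proof}

For $c\ge0$, $\xi\in\Sym_\infty$, and $\eta\in\Sym_m$, insert $\eta$ into $\xi$ after the point $c$ to obtain
$$
\xi\circ_c\eta\ :=\ \varepsilon_{\NN-\{c+1,\ldots,c+m\}}(\xi)\cdot\varepsilon_{\{c+1,c+2,\ldots\}}(\eta).
$$
Its class in $Q$ is independent of $m$, and we extend the notation bilinearly. By~\eqref{eq:leibniz},
\begin{equation}\label{eq:insert}
[\delta\xi\circ_c\eta]+[\xi\circ_c\delta\eta]\ =\ 0 .
\end{equation}
If $\eta$ is a strip, then by~\eqref{eq:leibniz} and~\eqref{eq:cycle} the terms of $\xi\circ_c\delta\eta$ come in shape-equivalent pairs with opposite signs. Hence
\begin{equation}\label{eq:strip}
\xi\mapsto[\xi\circ_c\eta]\quad\mbox{is well defined on $Q$ when $\eta$ is a strip.}
\end{equation}

\begin{lem}\label{lem:commute}
The class $\rho_\alpha$ is unchanged when the parts of $\alpha$ are permuted.
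\end{lem}

\begin{proof}
We may append parts using the maps $T_j$, and prepend parts using~\eqref{eq:strip} with $c=0$. So it suffices to show that $\rho_{(i,j)}=\rho_{(j,i)}$.

For $a<b$, let $g_{a,b}$ be the permutation which begins $a,b$ and is increasing from its third position on. These permutations form a copy, in the $2$-Bruhat order, of the lattice of partitions with at most two parts. Fix $d\ge0$. For $r,s\ge1$, if there are integers $i,j\ge0$ with $i+j=d$ and $j-i=s-r$, set
$$
F(r,s)\ :=\ [\,g_{a+i,\,a+r+j}\;g_{a,\,a+r}^{-1}\,].
$$
This is independent of $a$ by Lemma~\ref{lem:span}. Set $F(r,s)=0$ for all other $r,s\ge0$. For $r,s\ge1$ we have
\begin{equation}\label{eq:wave}
F(r,s-1)+F(r,s+1)\ =\ F(r-1,s)+F(r+1,s).
\end{equation}
Indeed, if there are $i,j\ge0$ with $i+j=d+1$ and $j-i=s-r$, then~\eqref{eq:wave} is the relation given by applying $\delta$ to $g_{a+i,\,a+r+j}\,g_{a,\,a+r}^{-1}$. If not, all four terms vanish.

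Define $U_r\in\ZZ[z]$ by $U_0=0$, $U_1=1$, and $zU_r=U_{r-1}+U_{r+1}$. Then $U_1,U_2,\ldots$ is a basis of $\ZZ[z]$, so there is a bilinear map $\beta$ to $Q$ with $\beta(U_r,U_s)=F(r,s)$. By~\eqref{eq:wave}, $\beta(zf,g)=\beta(f,zg)$. Thus $\beta(f,g)=\beta(1,fg)$ is symmetric. For $i+j=d$ and $r>d$, we conclude that
$$
\rho_{(i,j)}\ =\ F(r,\,r+j-i)\ =\ F(r+j-i,\,r)\ =\ \rho_{(j,i)}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Compute the coefficient of $\Sch_w$ in
$$
\Sch_u\cdot S_\lambda(x_1,\ldots,x_k)\cdot(x_1+\cdots+x_k)
$$
by multiplying in each of the two orders. Monk's formula then shows that $\zeta\mapsto S_\zeta$ annihilates $\delta(wu^{-1})$, so it induces a map $Q\to\Lambda$.

A strip of type $\alpha$ whose sets $B_i$ are intervals equals $v(\nu,r)v(\mu,r)^{-1}$ for a horizontal strip $\nu/\mu$ with row lengths $\alpha_i$. So $\rho_\alpha$ maps to $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_r}$. By Lemmas~\ref{lem:span} and~\ref{lem:commute}, the $\rho_\lambda$ with $\lambda$ a partition span $Q$. Their images form a basis of $\Lambda$, so the map is an isomorphism.
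\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Identity 1 follows from Lemma~\ref{lem:span}, as $S_\zeta$ depends only on $[\zeta]$. For Identity 2, fix $c$ and consider the bilinear function
$$
D(\xi,\eta)\ :=\ S_{\xi\circ_c\eta}-S_\xi S_\eta .
$$
Let $\eta$ be a strip of type $\alpha$. By~\eqref{eq:strip}, $D(\,\cdot\,,\eta)$ is defined on $Q$. On a strip of type $\gamma$ supported to the right of $c$, its value is $h_\alpha h_\gamma-h_\gamma h_\alpha=0$. Such strips span $Q$, so $D(\xi,\eta)=0$ for every $\xi$.

We now show that $D(\xi,\,\cdot\,)=0$ by induction on $|\xi|$. By~\eqref{eq:insert} and the inductive hypothesis, $D(\xi,\delta\eta)=-D(\delta\xi,\eta)=0$ for all $\eta$. So $D(\xi,\,\cdot\,)$ is defined on $Q$. It vanishes on strips, and therefore everywhere.

A non-crossing partition of a nonempty ordered set has a block of consecutive elements. Hence any $\zeta\ne1$ is shape-equivalent to some $\xi\circ_c\eta$ in which $\eta$ corresponds to one irreducible factor and $\xi$ to the product of the others. Identity 2 follows by induction on the number of factors. The equivalence with the Pieri formula is now a consequence of~\cite[Theorem 1.6]{BS}.
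\end{proof}

\begin{rem}
Let $f$ be any integer-valued function on the permutations of rank $d$, extended by zero. Suppose that for every $k$ the operator
$$
\Sch_u\ \longmapsto\ \sum_{u\le_k w}f(wu^{-1})\,\Sch_w
$$
commutes with multiplication by $x_1+\cdots+x_k$. Theorem~\ref{thm:rigid} says that it is then multiplication by $g(x_1,\ldots,x_k)$ for a single symmetric function $g$. The theorem also shows that the cyclic shift identity~\cite[Theorem H]{BS98} and every linear identity among skew Schur functions are integer combinations of the relations $\delta\zeta$.
\end{rem}

\section{The prime factors of a skew Schubert function}

We deduce Theorem~\ref{thm:prime}(1) from a criterion for irreducibility, which we verify using geometry. The {\em height} of a nonzero $f\in\Lambda\otimes\CC$ is the largest number of parts of a partition in its Schur expansion, and its {\em width} is the largest part. By the Jacobi--Trudi formula and the classical Pieri rule, the $S_\lambda$ and the $h_\lambda$ with at most $k$ parts span the same space. So the height is the degree of $f$ as a polynomial in the $h_i$, and dually the width is its degree in the $e_i$. Both are additive on products.

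\begin{lem}\label{lem:criterion}
Suppose that $f\in\Lambda\otimes\CC$ has height $k\ge1$ and width $m$, and that its Schur expansion involves some $\lambda$ with $k$ parts and $\lambda_1=m$. Then $f$ is irreducible.
\end{lem}

\begin{proof}
Let $r=k+m-1$. The adjoint $p_r^\perp$ of multiplication by $p_r$ is the derivation $r\,\partial/\partial p_r$. It acts on Schur functions by removing border strips of size $r$, with signs~\cite[I.3 and I.5]{Mac}. If $\lambda$ fits in a $k\times m$ rectangle, then
$$
p_r^\perp S_\lambda\ =\ (-1)^{k-1}S_{(\lambda_2-1,\ldots,\lambda_k-1)}
$$
when $\lambda$ has $k$ parts and $\lambda_1=m$, and $p_r^\perp S_\lambda=0$ otherwise. Thus $p_r^\perp f\ne0$.

If $f=gg'$ with neither factor constant, then the height and width of each factor sum to at most $k+m-2$. So $p_r^\perp$ annihilates both factors, and hence $f$. This is a contradiction.
\end{proof}

The argument for skew Schur functions in~\cite{RSW} also singles out the generator of degree $k+m-1$.

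Call a subspace $V\subset\CC^n$ {\em connected} if it is not stable under the coordinate projection onto $\CC^A$ for any proper nonempty $A\subset\{1,\ldots,n\}$. Let $V^\perp$ be its annihilator under the form $\sum x_ay_a$. The next lemma follows from Speyer's geometric interpretation of the beta invariant of a matroid~\cite{Speyer}. We include a direct proof.

\begin{lem}\label{lem:moment}
If $n\ge2$ and $V\subset\CC^n$ is connected, then $\mu(x,y):=(x_1y_1,\ldots,x_ny_n)$ maps $V\times V^\perp$ dominantly to the hyperplane $z_1+\cdots+z_n=0$.
\end{lem}

\begin{proof}
If not, choose a nonzero polynomial $\phi(z_1,\ldots,z_{n-1})$ of least degree vanishing on the image. Let $D=D(x,y)$ be the diagonal matrix with entries $(\partial\phi/\partial z_a)(\mu(x,y))$. Its last entry is $0$. By minimality, $D\neq0$ at a general point of $V\times V^\perp$.

Differentiating $\phi\circ\mu=0$ along $V\times V^\perp$ gives $Dy\in V^\perp$ and $Dx\in V$. So the vector field $(Dx,-Dy)$ on $\CC^{2n}$ is tangent to $V\times V^\perp$. Its integral curves are $t\mapsto(e^{tD}x,e^{-tD}y)$, because $\mu$, and hence $D$, is constant on these curves. Thus $e^{tD}x\in V$ for all $t$, and so the projection of $x$ to the coordinate subspace $\ker D$ lies in $V$.

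We have shown that a general $x\in V$ has its projection to $\CC^A$ in $V$ for some proper nonempty $A$. There are finitely many $A$, and each imposes a linear condition on $x$. So one $A$ serves for all $x\in V$, and $V$ is not connected.
\end{proof}

Let $G=GL_n(\CC)$, with upper and lower triangular subgroups $B$ and $B_-$. In the flag manifold $G/B$, let $X_w=\overline{BwB/B}$ and $X^u=\overline{B_-uB/B}$. For $u\le w$ in the Bruhat order, the Richardson variety $X^u_w=X^u\cap X_w$ is irreducible of dimension $\ell(w)-\ell(u)$. For $v\in\Sym_n$ of that length,
\begin{equation}\label{eq:richardson}
c^w_{u\,v}\ =\ \deg\,[X^u_w]\cdot[X^v].
\end{equation}
We use Kleiman's theorem~\cite{Kleiman} that general translates of subvarieties of a homogeneous space meet properly and generically transversally.

\begin{proof}[Proof of Theorem~\ref{thm:prime}(1)]
By Identity 1, we may assume that the support of $\zeta$ is $\{1,\ldots,n\}$. Write $\zeta=wu^{-1}$ with $u\le_k w$ in $\Sym_n$. By Proposition~\ref{prop:order}(1), this $k$ is the number of excedances. Since $c^w_{u\,v}\ne0$ implies $v\le w$, every partition in $S_\zeta$ fits in a $k\times(n-k)$ rectangle. By Lemma~\ref{lem:criterion}, it is enough to find one containing the hook $\theta=(n-k,1^{k-1})$.

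Let $\pi$ be the projection from $G/B$ to the Grassmannian of $k$-planes, and set $\Pi=\pi(X^u_w)$. This is an irreducible variety, stable under the diagonal torus. If $\Omega_\lambda$ is the Schubert variety of dimension $|\lambda|$ dual to $S_\lambda$, then
$$
\pi_*[X^u_w]\ =\ \sum_\lambda c^w_{u\,v(\lambda,k)}\,[\Omega_\lambda].
$$
By Monk's formula the degree of this class counts the maximal chains of $[u,w]_k$. So it is nonzero, and it is a positive multiple of $[\Pi]$.

Fix a maximal chain $u=u_0\lessdot_k\cdots\lessdot_k u_d=w$, and let $I_i=\{u_i(1),\ldots,u_i(k)\}$. Each coordinate subspace $\CC^{I_i}$ lies in $\Pi$. So there is a $V\in\Pi$ whose Pl\"ucker coordinates at $I_0,\ldots,I_d$ are all nonzero.

We claim that $V$ is connected. Otherwise $V$ is the direct sum of its intersections with $\CC^A$ and $\CC^{A'}$, for complementary nonempty sets $A$ and $A'$. Then $\#(I_i\cap A)$ is independent of $i$, so each step of the chain exchanges two values in $A$ or two values in $A'$. Hence $\zeta=\xi\eta$, where $\xi$ and $\eta$ have supports $A$ and $A'$. Delete the values in $A'$ from each $u_i$ and standardize. The steps in $A$ remain covers, now in the $l$-Bruhat order with $l=\#(I_0\cap A)$. By Order 1 there are $|\xi|$ of these steps, and likewise there are $|\eta|$ steps in $A'$. So $|\zeta|=|\xi|+|\eta|$, contrary to the irreducibility of $\zeta$.

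Now let $(x,y)$ be a general pair with $\sum x_ay_a=0$. By Lemma~\ref{lem:moment}, there are $x'\in V$ and $y'\in V^\perp$ with $x'_ay'_a=x_ay_a\ne0$ for all $a$. If $t$ is the diagonal matrix with entries $x_a/x'_a$, then $x\in tV\subset y^\perp$. Thus $\Pi$ meets a general translate of the Schubert variety $\{W\mid x\in W\subset y^\perp\}$, whose class is $S_\theta$. By Kleiman's theorem, $S_\theta\cap[\Pi]\ne0$. Since $S_\theta\cap[\Omega_\lambda]=0$ unless $\theta\subset\lambda$, some partition in $S_\zeta$ contains $\theta$.
\end{proof}

\section{Irreducibility in finitely many variables}

\begin{proof}[Proof of Theorem~\ref{thm:prime}(2)]
By the dual Jacobi--Trudi formula, $S_\zeta$ is a polynomial in $e_1,\ldots,e_{n-1}$. Let $N\ge n$. By part (1), $S_\zeta$ defines a reduced irreducible hypersurface $Z$ in the space of monic polynomials $P(z)=\prod_{i=1}^N(z-x_i)$. It is stable under adding constants to $P$. So a general $P\in Z$ has distinct roots, and the preimage $\widetilde Z\subset\CC^N$ of $Z$ is a reduced hypersurface. We must show that $\widetilde Z$ is irreducible.

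The polynomials with fewer than $N-1$ distinct critical values form a proper closed set. It is stable under the connected group of affine transformations of the roots, and so is each of its components. Hence each component contains $z^N$, and then $(z-1)^N$. But $S_\zeta(1,\ldots,1)>0$, so $Z$ is not such a component. Thus a general $P\in Z$ has $N-1$ distinct critical values.

For this $P$, the monodromy group of the roots along the line $\{P-b\mid b\in\CC\}\subset Z$ is transitive and generated by transpositions. It is therefore $\Sym_N$, and the preimage of the line is irreducible. This preimage is $\Sym_N$-stable, and $\Sym_N$ permutes the components of $\widetilde Z$ transitively, so it lies in every component. As $P$ is general, there is only one component.
\end{proof}

We saw in \S3 that $S_\zeta$ has height $k$. So Theorem~\ref{thm:prime}(3) is a case of the following statement, whose bound is independent of the degree.

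\begin{thm}\label{thm:uniform}
For each $k$ there is an $N(k)$ such that, if $f\in\Lambda\otimes\CC$ is homogeneous and irreducible of height at most $k$, then $f(x_1,\ldots,x_N)$ is irreducible for all $N\ge N(k)$.
\end{thm}

Let $\Aff$ be the affine space of series $1+h_1z+\cdots+h_Mz^M$ modulo $z^{M+1}$. For the rest of this section, the {\em degree} of a polynomial on $\Aff$ counts each $h_i$ as having degree $1$. No bound below depends on $M$. Define $H\colon\CC^N\to\Aff$ by
$$
H_X\ :=\ \prod_{i=1}^N(1-x_iz)^{-1},\qquad X=(x_1,\ldots,x_N).
$$
Write $\crit(F)$ for the locus where $dF=0$. The empty set has infinite codimension.

Call a list of polynomials $F=(F_1,\ldots,F_s)$ on an affine space {\em strong} if $\crit(\sum a_iF_i)$ has codimension at least $2s+1$ for every nonzero $a\in\CC^s$. Then the $dF_i$ are dependent only on a set of codimension at least $s+2$. So each nonempty fibre of $F$ is a complete intersection of codimension $s$ which is smooth in codimension one. It follows that {\em a strong list defines a flat map to $\CC^s$ with normal fibres}. Under such a map, the base change of a normal variety is normal, and that of a reduced variety is reduced~\cite[\S23]{Mat}.

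We need a theorem of Schmidt~\cite{Schmidt}; see also~\cite[Theorem A]{AH}. It states that for $j\ge2$ and any $c$ there is an $r$ with this property: a complex form $F$ of degree $j$, in any number of variables, with $\crit(F)$ of codimension at most $c$ is a sum of at most $r$ products of two forms of lower degree. The following consequence is the standard regularization argument, as in~\cite{AH}.

\begin{lem}\label{lem:regular}
Any $c$ polynomials of degree at most $k$ on $\Aff$ lie in $\CC[F_1,\ldots,F_s]$ for a strong list of forms $F_i$ with degrees between $1$ and $k$, where $s$ is bounded in terms of $c$ and $k$.
\end{lem}

\begin{proof}
Start with the list of homogeneous components of positive degree. Suppose the current list has $s$ members, and a nontrivial combination of those of some degree $j$ has critical locus of codimension at most $2s$. If this combination is zero, discard one member occurring in it. Otherwise $j\ge2$, and we replace one member occurring in it by the factors from Schmidt's theorem.

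Each step lexicographically lowers the vector counting the members of degrees $k,k-1,\ldots,1$, and the new length is bounded in terms of $s$ and $k$. By K\"onig's lemma, the process ends with a list of bounded length.

Consider any nontrivial combination of the final list. If it has degree $1$, it has no critical points. Otherwise the cone at infinity of its critical locus lies in the critical locus of its leading form, which has codimension at least $2s+1$. So the list is strong.
\end{proof}

\begin{lem}\label{lem:linear}
Let $L$ be a nonzero linear form on $z\CC[z]/(z^{M+1})$, and let $c\le N$. The equations $L(z^jH_X^2)=0$ for $1\le j\le c$ define a set of codimension at least $c$ in $\CC^N$.
\end{lem}

\begin{proof}
Write $H_X^2=\sum q_i(X)z^i$ as a power series, and let $m$ be maximal with $L(z^m)\ne0$. If $m\le c$, the equation with $j=m$ has no solutions. Otherwise the leading forms of the equations are nonzero multiples of $q_{m-1},\ldots,q_{m-c}$. It suffices to show that any $N$ consecutive forms $q_a,\ldots,q_{a+N-1}$ with $a\ge1$ vanish simultaneously only at $X=0$.

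The polynomial $E=1/H_X$ has degree at most $N$ in $z$, and $E\cdot(H_X^2)'=-2E'H_X^2$. This expresses $iq_i$ in terms of $q_{i-1},\ldots,q_{i-N}$. So if $N$ consecutive coefficients vanish, all later ones do. Then $H_X^2$ is a polynomial, which forces $X=0$.
\end{proof}

\begin{lem}\label{lem:generic}
For all $k\ge0$ and $c\ge1$, the following hold when $N$ is large enough in terms of $k$ and $c$.
\begin{enumerate}
\item[(a$_k$)] If $Z\subset\Aff$ has codimension at least $c$ and is defined by equations of degree at most $k$, then $H^{-1}(Z)$ has codimension at least $c$.
\item[(b$_k$)] If $F$ has degree at most $k$ and $\crit(F)$ has codimension at least $c$, then so does $\crit(F\circ H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both are trivial for $k=0$. We proceed by induction on $k$, for all $c$ at once.

{\em Proof that} (a$_{k-1}$) {\em implies} (b$_k$). Choose $N_1\ge c$ for which (a$_{k-1}$) holds, and let $N=N_1+N_2$ with $N_2\ge N_1+c$. Suppose $\crit(F\circ H)$ has a component $\Sigma$ of codimension less than $c$. Write points of $\CC^N$ as $(X,Y)\in\CC^{N_1}\times\CC^{N_2}$. After permuting the coordinates, we may assume that $\Sigma$ dominates $\CC^{N_2}$. For general $Y$, the fibre $\Sigma_Y\subset\CC^{N_1}$ then has codimension less than $c$.

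The derivative of $H_XH_Y$ with respect to $y_i$ is
$$
zH_XH_Y^2\prod_{l\ne i}(1-y_lz).
$$
For general $Y$, the products on the right form a basis for the polynomials of degree less than $N_2$. These polynomials include $z^{j-1}/H_X$ for $1\le j\le c$. So the span of the derivatives contains $zH_Y^2,\ldots,z^cH_Y^2$, which do not depend on $X$. Hence, for $X\in\Sigma_Y$, the point $H_XH_Y$ lies in
$$
Z_Y\ :=\ \{K\in\Aff\mid dF_K(z^jH_Y^2)=0\mbox{ for }1\le j\le c\}.
$$

The set of pairs $(K,Y)$ with $K\in Z_Y$ has codimension at least $c$ in $\Aff\times\CC^{N_2}$. Over $\crit(F)$ this is the hypothesis, and elsewhere it is Lemma~\ref{lem:linear}. So $Z_Y$ has codimension at least $c$ for general $Y$. Its equations have degree at most $k-1$. Multiplication by $H_Y$ is an affine automorphism of $\Aff$, so (a$_{k-1}$) applies to $H_Y^{-1}\cdot Z_Y$. It shows that $\Sigma_Y$ has codimension at least $c$, a contradiction.

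{\em Proof that} (b$_k$) {\em implies} (a$_k$). Enlarging $Z$, we may assume that it is defined by $c$ general linear combinations of its equations. By Lemma~\ref{lem:regular}, $Z=F^{-1}(W)$ for a closed set $W\subset\CC^s$ and a strong list of forms $F$ with $s$ bounded. The image of the flat map $F$ is open, contains $0$, and is stable under a scaling with positive weights. So $F$ is surjective, and $W$ has codimension at least $c$. For large $N$, the list $F\circ H$ is strong by (b$_k$). Thus it is flat, and $H^{-1}(Z)=(F\circ H)^{-1}(W)$ has codimension at least $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Regard $f$ as a polynomial of degree at most $k$ on $\Aff$, for some $M$. By Lemma~\ref{lem:regular}, $f=\phi(F_1,\ldots,F_s)$ with $F$ strong and $s$ bounded in terms of $k$. By Lemma~\ref{lem:generic}, $F\circ H$ is strong once $N$ is large in terms of $k$. The polynomial $\phi$ is irreducible because $f$ is. Let $W'$ be the normalization of the hypersurface $W=\{\phi=0\}$, and set
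$$
Z'\ :=\ W'\times_{\CC^s}\Aff,\qquad
Y'\ :=\ W'\times_{\CC^s}\CC^N\ =\ Z'\times_{\Aff}\CC^N .
$$
Both are flat over $W'$ with normal fibres, so both are normal. The scheme $Z'$ is finite and birational over $\{f=0\}$, so it is the normalization of that variety.

Now give $h_i$ weight $i$ and $x_i$ weight $1$. As $f$ is homogeneous for these weights, $\CC[Z']$ is a non-negatively graded domain whose part of weight zero is $\CC$. Then $\CC[Y']=\CC[Z']\otimes_{\CC[\Aff]}\CC[x_1,\ldots,x_N]$ is also non-negatively graded with $\CC$ in weight zero. So $Y'$ is connected. Being normal, it is irreducible. It surjects onto the hypersurface $(F\circ H)^{-1}(W)$, which is therefore irreducible. This hypersurface is reduced because $W$ is, and its equation is $f(x_1,\ldots,x_N)$.
\end{proof}

\begin{ex}
For Schur polynomials with $k$ rows, $k+2$ variables suffice~\cite{DZ,Rajan}. This fails for skew Schubert functions. The $6$-cycle $\zeta$ with one-line notation $416325$ has two excedances, and by~\cite[\S1]{Yu},
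$$
S_\zeta\ =\ S_{(4,1)}+2S_{(3,2)}\ =\ 2h_2h_3-h_1h_4-h_5 .
$$
This is congruent to $-e_5$ modulo $h_1$. So $S_\zeta(x_1,\ldots,x_4)$ is divisible by $x_1+\cdots+x_4$.

Similarly, write $e_{2k+1}$ in terms of the $h_i$ and set $h_1=0$. The result is irreducible of height $k$, and it becomes divisible by $h_1$ in $2k$ variables. Thus $N(k)\ge2k+1$ in Theorem~\ref{thm:uniform}.
\end{ex}

Our proof gives a far larger value of $N(k)$, and we leave the following open.
\medskip

\noindent{\bf Question:} {\em Does Theorem~\ref{thm:uniform} hold with $N(k)=2k+1$?}

\section{The size of a structure constant}

We keep the notation $G$, $B$, $X^v$, and $X^u_w$ of \S3, and put $s_i=(i,i{+}1)$. For a subvariety $X\subset G/B$ of dimension $\ell(v)$, let $c_v(X)=\deg\,[X]\cdot[X^v]$. A {\em root subgroup} is a group $\{1+tE_{ab}\mid t\in\CC\}$, where $E_{ab}$ is a matrix unit with $a\ne b$.

\begin{lem}\label{lem:sweep}
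Let $U$ be a root subgroup and $X\subset G/B$ an irreducible subvariety. Suppose that $Y=\overline{UX}$ has dimension $\dim X+1=\ell(v)$. Then
$$
c_v(Y)\ \le\sum_{i\,:\,\ell(s_iv)<\ell(v)}c_{s_iv}(X).
$$
\end{lem}

The sum over left descents here is the one defining an operator studied by Nenashev~\cite{Nen}.

\begin{proof}
Let ${\mathcal X}\subset G/B_-\times G/B$ consist of the pairs $(gB_-,x)$ with $x\in gX^v$, and let $p$ and $q$ be its two projections. The map $p$ is a fibre bundle with fibre $X^v$. Let $P_i$ be the group generated by $B_-$ and $s_i$. The curves $C_i=P_i/B_-$ form a basis of $H_2(G/B_-)$. If $\ell(s_iv)<\ell(v)$, then $q$ maps $p^{-1}(C_i)=P_i\times^{B_-}X^v$ birationally onto $X^{s_iv}$. Otherwise its image is $X^v$. So $q_*p^*[C_i]$ is $[X^{s_iv}]$ in the first case and $0$ in the second.

Take $g\in G$ general, and let $C$ be the closure of the orbit $UgB_-\simeq U$. Since $E_{ab}$ has rank one, the Pl\"ucker coordinates of each subspace in the flag $(1+tE_{ab})gB_-$ have degree at most one in $t$. So $[C]=\sum a_i[C_i]$ with $0\le a_i\le1$. Setting ${\mathcal Z}=p^{-1}(C)$, we obtain
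\begin{equation}\label{eq:sweep}
\deg\,q_*[{\mathcal Z}]\cdot[X]\ \le\sum_{i\,:\,\ell(s_iv)<\ell(v)}c_{s_iv}(X).
\end{equation}
The varieties ${\mathcal Z}$ and $X$ have complementary dimensions relative to $G/B$. Isolated points of ${\mathcal Z}\cap q^{-1}(X)$ therefore persist when $X$ is moved to a nearby general translate. By Kleiman's theorem, their number is at most the left side of~\eqref{eq:sweep}.

As $g$ is general, $Y\cap gX^v$ consists of $c_v(Y)$ points, and over each of them the action map $U\times X\to Y$ has a finite nonempty fibre. So the set of $(\gamma,x)\in U\times X$ with $\gamma x\in gX^v$ is finite, with at least $c_v(Y)$ elements. The map $(\gamma,x)\mapsto(\gamma^{-1}gB_-,x)$ identifies this set with the open part of ${\mathcal Z}\cap q^{-1}(X)$ lying over $UgB_-$. Its points are thus isolated, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
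We may assume that $u,v,w\in\Sym_n$, that $u\le w$, and that $d:=\ell(v)=\ell(w)-\ell(u)$. Fix a reduced decomposition $w=s_{i_1}\cdots s_{i_l}$. Marsh and Rietsch~\cite[Proposition 5.2]{MR} show that a dense subset of $X^u_w$ consists of the flags $g_1\cdots g_lB$ of the following form. At the positions of the rightmost reduced subword for $u$, the factor $g_j$ is a fixed representative of $s_{i_j}$. At the other $d$ positions, it ranges over the non-identity elements of a root subgroup.

Moving the fixed factors to the right conjugates root subgroups to root subgroups. Hence
$$
X^u_w\ =\ \overline{U_d\cdots U_2U_1\cdot uB}
$$
for some root subgroups $U_j$. Each of these raises the dimension by at most one, so $Y_j=\overline{U_j\cdots U_1\cdot uB}$ has dimension exactly $j$. For $y\neq1$, the number $\#R(y)$ is the sum of the $\#R(s_iy)$ with $\ell(s_iy)<\ell(y)$. So Lemma~\ref{lem:sweep} and induction give $c_y(Y_j)\le\#R(y)$ for all $y$ of length $j$. By~\eqref{eq:richardson}, the case $j=d$ is the inequality.

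For sharpness, let $v\in\Sym_m$ with $m\ge d$ and $v(1)<\cdots<v(d)$. Define $u,w\in\Sym_{m+d}$ by
$$
u=[\,1,3,\ldots,2d{-}1,\ 2d{+}1,\ldots,m{+}d,\ 2,4,\ldots,2d\,],\qquad
w=s_1s_3\cdots s_{2d-1}u .
$$
Then $\ell(w)-\ell(u)=d$. The orbit of $uB$ under the block diagonal group $(GL_2)^d$ is a copy of $({\mathbb P}^1)^d$ inside $X^u_w$, so it equals $X^u_w$. For $i\le d$, the class $x_i$ restricts to the point class of the $i$th factor, and for $d<i\le m$ it restricts to zero. Thus $c^w_{u\,v}$ is the coefficient of $x_1x_2\cdots x_d$ in $\Sch_v$.

By the formula of Billey, Jockusch, and Stanley~\cite[Theorem 1.1]{BJS}, this coefficient counts the reduced decompositions $v=s_{a_1}\cdots s_{a_d}$ with $a_j\ge j$ for all $j$. Every reduced decomposition qualifies. Indeed, $a_d$ is a descent of $v$, so $a_d\ge d$. The first $d-1$ values of $vs_{a_d}$ are still increasing, and we conclude by induction.
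\end{proof}

The reduced decompositions of $v(\lambda,k)$ are in bijection with the $f^\lambda$ standard Young tableaux of shape $\lambda$, and $h_1^d=\sum_{\lambda\vdash d}f^\lambda S_\lambda$. So we obtain an extension of a classical bound on Littlewood--Richardson coefficients.

\begin{cor}
We have $c^w_{u\,v(\lambda,k)}\le f^\lambda$ for all $u$ and $w$. Equivalently, $h_1^{|\zeta|}-S_\zeta$ is Schur-positive for every $\zeta$. It is zero exactly when all irreducible factors of $\zeta$ are transpositions.
\end{cor}

The last assertion follows from Identity 2 and Theorem~\ref{thm:prime}(1).

\begin{rem}
The proof of the inequality applies to any complex simple group, as~\cite{MR} does. Let $m_i$ be the coefficient of the $i$th simple coroot in the highest coroot. The $(m_i+1)$st power of any root vector annihilates the $i$th fundamental representation and its dual. So in the proof of Lemma~\ref{lem:sweep} we have $a_i\le m_i$, and the bound becomes
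$$
c^w_{u\,v}\ \le\sum_{(i_1,\ldots,i_d)\in R(v)}m_{i_1}\cdots m_{i_d}.
$$
We claim sharpness only in type $A$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} T.~Ananyan and M.~Hochster, {\em Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem{BRW} F.~Barekat, V.~Reiner, and S.~van Willigenburg, {\em Corrigendum to ``Coincidences among skew Schur functions''}, Adv. Math. 220 (2009), 1655--1656.

\bibitem{BS98} N.~Bergeron and F.~Sottile, {\em Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. 95 (1998), 373--423.

\bibitem{BS} N.~Bergeron and F.~Sottile, {\em Skew Schubert functions and the Pieri formula for flag manifolds}, Trans. Amer. Math. Soc. 354 (2002), 651--673. Numbering as in arXiv:alg-geom/9709034.

\bibitem{BJS} S.~Billey, W.~Jockusch, and R.~Stanley, {\em Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. 2 (1993), 345--374.

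\bibitem{DZ} R.~Dvornicich and U.~Zannier, {\em Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. 222 (2009), 1982--2003.

\bibitem{HY} R.~Hodges and H.~Yin, {\em The weight of three flags}, arXiv:2612.45309.

\bibitem{Kleiman} S.~Kleiman, {\em The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{KLS} A.~Knutson, T.~Lam, and D.~Speyer, {\em Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem{Lam} T.~Lam, {\em A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, {\em Polyn\^omes de Schubert}, C. R. Acad. Sci. Paris 294 (1982), 447--450.

\bibitem{Mac} I.~G.~Macdonald, {\em Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MR} B.~R.~Marsh and K.~Rietsch, {\em Parametrizations of flag varieties}, Represent. Theory 8 (2004), 212--242.

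\bibitem{Mat} H.~Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Monk} D.~Monk, {\em The geometry of flag manifolds}, Proc. London Math. Soc. 9 (1959), 253--286.

\bibitem{Nen} G.~Nenashev, {\em Differential operators on Schur and Schubert polynomials}, arXiv:2005.08329.

\bibitem{Paw} B.~Pawlowski, {\em A representation-theoretic interpretation of positroid classes}, arXiv:1612.00097.

\bibitem{Rajan} C.~S.~Rajan, {\em On the irreducibility of irreducible characters of simple Lie algebras}, Trans. Amer. Math. Soc. 366 (2014), 6443--6481.

\bibitem{RSW} V.~Reiner, K.~Shaw, and S.~van Willigenburg, {\em Coincidences among skew Schur functions}, Adv. Math. 216 (2007), 118--152.

\bibitem{Schmidt} W.~M.~Schmidt, {\em The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.

\bibitem{Sottile} F.~Sottile, {\em Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier 46 (1996), 89--110.

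\bibitem{Speyer} D.~Speyer, {\em A matroid invariant via the $K$-theory of the Grassmannian}, Adv. Math. 221 (2009), 882--913.

\bibitem{Yu} T.~Yu, {\em Two-row Schur times Schubert via parallel classes of positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
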